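\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\title[Approximate Medians and Isoperimetry]{The Quadratic Isoperimetric Inequality for Spaces with Approximate Medians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A metric space has property $L_\delta$ if every triple of points admits a median up to an additive error $\delta$. This condition was studied by I. Chatterji and K. Ruane, and M. Elder showed that groups satisfying it have a sub-cubic Dehn function.

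We prove that the Dehn function is at most quadratic, which is optimal. The error may even grow with the size of the triple, provided that it satisfies a Dini condition.

We also show that an error of order $r/\log r$ is too large. Our example is a Finsler plane all of whose asymptotic cones are isometric to $\ell_1^2$. In particular, a space whose asymptotic cones are all median and injective need not be coarse median or coarsely injective, even up to quasi-isometry.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\delta \geq 0$. A metric space $X$ has \emph{property $L_\delta$} if for any $x_1,x_2,x_3 \in X$ there is a point $t \in X$ with
\[
d(x_i,t) + d(t,x_j) \leq d(x_i,x_j) + \delta \quad \text{for all } i \neq j.
\]
No uniqueness of $t$ is required, and nothing is assumed about its dependence on the triple. Examples are Gromov hyperbolic spaces, median spaces, modular graphs, injective metric spaces, and finite $\ell_1$-products of these.

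I. Chatterji and K. Ruane \cite{CR} used this property in their work on rapid decay. M. Elder \cite{Eld} proved that a group with an $L_\delta$ Cayley graph is almost convex and that its Dehn function is bounded by $n^{\alpha}$, where $\alpha = 1/(1-\log_3 2) \approx 2.71$. To our knowledge, this has remained the best general bound.

Quadratic bounds are known under related hypotheses which carry more structure. They hold for the coarse median spaces of B. Bowditch \cite{Bow}, for weakly modular graphs \cite{CCHO}, and for coarsely injective spaces \cite{HHP}. In the first case the medians are compatible with each other, in the second the hypothesis is exact, and in the third it applies to arbitrarily many points. We show that approximate medians of triples are enough.

\begin{Thm}\label{thm:Ldelta}
Every geodesic metric space with property $L_\delta$ satisfies a quadratic isoperimetric inequality. In particular, a group which acts properly and cocompactly by isometries on such a space is finitely presented, and its Dehn function is at most quadratic.
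\end{Thm}

The group $\Z^2$ shows that the exponent cannot be lowered.

Theorem~\ref{thm:Ldelta} is a special case of an estimate in which the error depends on the scale. Given a non-decreasing function $\varphi$, we call $X$ \emph{$\varphi$-modular} if any three closed balls with radii $r_i \leq r$, whose centers satisfy $d(x_i,x_j) \leq r_i + r_j$, acquire a common point when their radii are increased by $\varphi(r)$. We write $\Area_\lambda(c)$ for the least number of triangles of size $\lambda$ needed to fill a closed curve $c$; see Section~\ref{sec:modular} for the precise definitions.

\begin{Thm}\label{thm:dini}
Let $X$ be a $\varphi$-modular metric space, and let $\lambda > 0$ be such that $\varphi(r) \leq r/20$ for all $r \geq \lambda$. Then every closed curve $c$ in $X$ of length $L \geq \lambda$ satisfies
\[
\Area_\lambda(c) \leq 72 \Big(\frac{L}{\lambda}\Big)^2 \exp\Big( 120 \int_\lambda^{2L} \frac{\varphi(r)}{r^2}\,dr \Big).
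\]
\end{Thm}

Thus the isoperimetric inequality is quadratic whenever $\int^\infty \varphi(r) r^{-2}\,dr$ converges, for instance if $\varphi(r) = O(r/(\log r)^{1+\epsilon})$ for some $\epsilon > 0$. Our last result shows that one cannot take $\epsilon = 0$.

It also bears on asymptotic cones. Those of a coarse median space of finite rank are bi-Lipschitz equivalent to median metric spaces \cite{Bow,Zei}, and those of a coarsely injective space inherit the intersection property for finite families of balls. In rank one there is a converse, since a geodesic space is Gromov hyperbolic if all of its asymptotic cones are trees. In rank two the converse fails for both notions. We denote by $\ell_1^2$ the plane with the norm $\|(x,y)\| = |x|+|y|$; it is both median and injective.

\begin{Thm}\label{thm:example}
There is a proper geodesic metric space $X$, homeomorphic to $\R^2$, with the following properties.
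\begin{enumerate}[(i)]
\item Every asymptotic cone of $X$ is isometric to $\ell_1^2$.
\item $X$ is $\varphi$-modular, and even $\varphi$-hyperconvex, with $\varphi(r) = O(r/\log r)$.
\item There are closed curves $c_n$ of lengths $L_n \to \infty$ such that, for every $\lambda > 0$, the ratio $\Area_\lambda(c_n) / \big(L_n^2 (\log\log L_n)^{1/4}\big)$ is bounded away from zero for large $n$.
\end{enumerate}
Consequently, $X$ is not quasi-isometric to any geodesic space which is coarse median, is coarsely injective, or has property $L_\delta$.
\end{Thm}

This example carries no cocompact group action, and we do not decide whether a group can behave in this way. Nor do we show that Theorem~\ref{thm:dini} is sharp for every function $\varphi$ with divergent integral.

Section~\ref{sec:modular} fixes the terminology and relates property $L_\delta$ to intersections of balls. In Section~\ref{sec:grids} we fill a curve with a grid, refine the grid repeatedly, and obtain Theorems~\ref{thm:Ldelta} and~\ref{thm:dini}. The plane of Theorem~\ref{thm:example} is constructed in Section~\ref{sec:plane}.

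\section{Approximately Modular Spaces}\label{sec:modular}

Throughout, $B(x,r)$ is the closed ball with center $x$ and radius $r$.

\begin{Def}\label{def:modular}
Let $\varphi \colon [0,\infty) \to [0,\infty)$ be non-decreasing. A metric space $X$ is \emph{$\varphi$-hyperconvex} if
\[
\bigcap_{i \in I} B(x_i, r_i + \varphi(r)) \neq \emptyset
\]
whenever $r \geq 0$, $x_i \in X$ and $r_i \in [0,r]$ satisfy $d(x_i,x_j) \leq r_i + r_j$ for all $i,j \in I$. It is \emph{$\varphi$-modular} if this holds for families of three balls.
\end{Def}

The $0$-hyperconvex spaces are the injective ones \cite{AP}, and a space is \emph{coarsely injective} if it is $\varphi$-hyperconvex for a constant $\varphi$. Every metric space is $\varphi$-hyperconvex for $\varphi(r) = r$, since any of the centers lies in all the enlarged balls.

\begin{Lem}\label{lem:Ldelta}
A geodesic metric space with property $L_\delta$ is $\varphi$-modular for the constant function $\varphi = \delta$.
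\end{Lem}

\begin{proof}
Let $d(x_i,x_j) \leq r_i + r_j$ for $i,j \in \{1,2,3\}$. Choose $t$ as in property $L_\delta$ and put $l_i := d(t,x_i)$. Then $l_i + l_j \leq r_i + r_j + \delta$ for $i \neq j$. If $l_i \leq r_i$ for all $i$, the point $t$ will do. Otherwise, say $l_1 > r_1$. Let $z$ be the point at distance $r_1$ from $x_1$ on a geodesic from $t$ to $x_1$. For $j = 2,3$ we get $d(z,x_j) \leq l_1 - r_1 + l_j \leq r_j + \delta$.
\end{proof}

In particular, geodesic median spaces are $0$-modular. When we speak of all asymptotic cones of a space, the base points, the scaling factors and the non-principal ultrafilter are arbitrary.

\begin{Lem}\label{lem:cones}
If all asymptotic cones of $X$ are $0$-modular, then $X$ is $\varphi$-modular for some $\varphi$ with $\varphi(r)/r \to 0$ as $r \to \infty$.
\end{Lem}

\begin{proof}
Let $\varphi_0(r)$ be the infimum of all enlargements which work for every triple of balls as in Definition~\ref{def:modular} with radii at most $r$. Then $\varphi_0$ is non-decreasing, and $X$ is $(\varphi_0 + 1)$-modular.

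Suppose that $\varphi_0(\rho_n) > \epsilon \rho_n$ for some $\epsilon > 0$ and $\rho_n \to \infty$. Choose triples of balls with radii at most $\rho_n$ for which the enlargement $\epsilon\rho_n$ does not suffice. In an asymptotic cone with scaling factors $\rho_n$, based at the centers of the first balls, they define three balls which satisfy the pairwise inequalities and have no common point. This is a contradiction.
\end{proof}

\begin{Def}\label{def:area}
Let $c \colon [0,L] \to X$ be a closed curve parametrized by arc length, and let $\lambda > 0$. A \emph{$\lambda$-filling} of $c$ is a triangulation of the disc together with a map from its vertices to $X$ such that
\begin{enumerate}[(i)]
\item adjacent vertices are mapped to points at distance at most $\lambda$;
\item the boundary vertices are mapped, in cyclic order, to $c(t_1), \ldots, c(t_N)$, where $0 = t_0 \leq t_1 \leq \ldots \leq t_N = L$ and $t_i - t_{i-1} \leq \lambda$.
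\end{enumerate}
The least number of triangles in a $\lambda$-filling is denoted by $\Area_\lambda(c)$. We say that $X$ satisfies a \emph{quadratic isoperimetric inequality} if there are $\lambda$ and $C$ such that $\Area_\lambda(c) \leq C(L^2+1)$ for all such $c$.
\end{Def}

Up to changing $\lambda$ by a constant factor, this is the coarse area of \cite[Section III.H.2]{BH}. We use two standard facts from there. Among geodesic spaces, the quadratic isoperimetric inequality is invariant under quasi-isometries. A Cayley graph satisfies it if and only if the group is finitely presented and has at most quadratic Dehn function.

\section{Refining Grids}\label{sec:grids}

In this section $X$ is $\varphi$-modular, and $c \colon [0,L] \to X$ is a closed curve parametrized by arc length. Put $o := c(0) = c(L)$. We cut $c$ into two halves, both starting at $c(L/2)$, and continue them by the constant $o$. That is, we define $1$-Lipschitz paths $\alpha, \beta \colon [0,\infty) \to X$ by
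\[
\alpha(t) := c(\tfrac{L}{2} - t), \qquad \beta(t) := c(\tfrac{L}{2} + t) \qquad \text{for } t \leq \tfrac{L}{2},
\]
and $\alpha(t) := \beta(t) := o$ for $t \geq \frac{L}{2}$.

\begin{Def}\label{def:grid}
Let $a,b > 0$. An \emph{$(a,b)$-grid of size $m \times n$} is a map $f \colon \{0,\ldots,m\} \times \{0,\ldots,n\} \to X$ with the following properties.
\begin{enumerate}[(i)]
\item $d(f(i,j),f(i+1,j)) \leq a$ and $d(f(i,j),f(i,j+1)) \leq b$ whenever these are defined.
\item There are $\sigma \in (0,a]$ and $\tau \in (0,b]$ with $m\sigma, n\tau \geq \frac{L}{2}$ such that $f(i,0) = \alpha(i\sigma)$ and $f(0,j) = \beta(j\tau)$ for all $i,j$.
\item $f(i,n) = f(m,j) = o$ for all $i,j$.
\end{enumerate}
\end{Def}

We want to insert a new column between any two consecutive ones. In an injective space one could use a non-expanding midpoint map, as provided by U. Lang \cite{Lan}. We choose the new points one after the other instead. Two features of the construction matter. The error made at one point is absorbed by the vertical distance to the next, so errors do not add up along a column. Moreover, the new column is not required to end at a prescribed point, and we pay for this with one extra row.

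\begin{Lem}\label{lem:insertion}
Let $a \leq 2b$, and let $\eta \geq 0$ satisfy $\varphi(b + \eta) \leq \eta$. If there is an $(a,b)$-grid of size $m \times n$, then there is an $(\frac{a}{2} + \eta, b + 2\eta)$-grid of size $2m \times (n+1)$.
\end{Lem}

\begin{proof}
Let $f$ be the given grid. Fix $i < m$ and write $p_j := f(i,j)$ and $q_j := f(i+1,j)$. We construct points $z_0, \ldots, z_n$ with
\begin{equation}\label{eq:column}
d(z_j,p_j) \leq \tfrac{a}{2} + \eta, \qquad d(z_j,q_j) \leq \tfrac{a}{2} + \eta, \qquad d(z_{j-1},z_j) \leq b + 2\eta,
\end{equation}
where the last inequality is required for $j \geq 1$.

Start with $z_0 := \alpha((i + \frac12)\sigma)$, which is within distance $\frac{\sigma}{2} \leq \frac{a}{2}$ of $p_0$ and $q_0$. Suppose that $z_j$ has been found and $j < n$. Consider the balls
\[
B(p_{j+1}, \tfrac{a}{2}), \qquad B(q_{j+1}, \tfrac{a}{2}), \qquad B(z_j, b + \eta).
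\]
We have $d(p_{j+1},q_{j+1}) \leq a$ and
\[
d(z_j,p_{j+1}) \leq d(z_j,p_j) + d(p_j,p_{j+1}) \leq \tfrac{a}{2} + (b + \eta),
\]
and the same bound holds for $q_{j+1}$. All three radii are at most $b + \eta$. Hence the balls have a common point $z_{j+1}$ after enlargement by $\eta$, and this point satisfies \eqref{eq:column}.

Do this for every $i < m$. For $j \leq n$, let $f'(2i,j) := f(i,j)$, and let $f'(2i+1,j)$ be the point $z_j$ belonging to $i$. Finally, let $f'$ be equal to $o$ on the row $n+1$. Since $p_n = o$, we have
\[
d(z_n,o) \leq \tfrac{a}{2} + \eta \leq b + 2\eta.
\]
Together with \eqref{eq:column}, this gives condition (i) of Definition~\ref{def:grid}. Condition (ii) holds with $\frac{\sigma}{2}$ and $\tau$, because $\beta((n+1)\tau) = o$. Condition (iii) is clear.
\end{proof}

The definition of a grid is symmetric in rows and columns, up to exchanging $\alpha$ and $\beta$. Therefore, Lemma~\ref{lem:insertion} can also be used to insert rows.

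\begin{Prop}\label{prop:refinement}
Let $s > 0$ be such that $\eta := \varphi(2s) \leq \frac{s}{10}$, and put $s' := \frac{s}{2} + 3\eta$. If there is an $(s,s)$-grid of size $m \times n$, then there is an $(s',s')$-grid of size $(2m+1) \times (2n+2)$.
\end{Prop}

\begin{proof}
We have $\varphi(s + \eta) \leq \eta$. So Lemma~\ref{lem:insertion} gives an $(\frac{s}{2} + \eta, s + 2\eta)$-grid of size $2m \times (n+1)$. Now insert rows, applying the lemma with $a = s + 2\eta$ and $b = \frac{s}{2} + \eta$. This is allowed since $a = 2b$ and $b + \eta \leq 2s$. The result is an $(\frac{s}{2} + 3\eta, \frac{s}{2} + 2\eta)$-grid of size $(2m+1) \times (2n+2)$, and in particular an $(s',s')$-grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
Put $r_0 := L$. As long as $r_k \geq \lambda$, define
\[
r_{k+1} := \frac{r_k}{2} + 6\varphi(r_k) = \frac{r_k}{2}\Big(1 + \frac{12\varphi(r_k)}{r_k}\Big).
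\]
Then $\frac12 r_k \leq r_{k+1} \leq \frac45 r_k$. Hence there is a first index $K \geq 1$ with $r_K < \lambda$, and $r_K \geq \frac{\lambda}{2}$.

There is an $(\frac{r_0}{2},\frac{r_0}{2})$-grid of size $1 \times 1$: map $(0,0)$ to $c(L/2)$ and the other three corners to $o$. By Proposition~\ref{prop:refinement} and induction, for every $k \leq K$ there is an $(\frac{r_k}{2},\frac{r_k}{2})$-grid of size $m_k \times n_k$ with $m_k, n_k \leq 3 \cdot 2^k - 2$.

Divide each square of the last grid by a diagonal. Adjacent vertices are then mapped to points at distance at most $r_K < \lambda$. The bottom row and the left column run through $c$ in steps of length at most $\frac{r_K}{2}$, and the rest of the boundary is mapped to $o$. So we have a $\lambda$-filling of $c$, and
\begin{equation}\label{eq:count}
\Area_\lambda(c) \leq 2 m_K n_K \leq 18 \cdot 4^K.
\end{equation}

It remains to bound $K$. The intervals $[r_k, \frac54 r_k]$ with $k < K$ lie in $[\lambda, 2L]$ and have disjoint interiors. As $\varphi$ is non-decreasing, the integral of $\varphi(r)/r^2$ over the $k$-th of them is at least $\varphi(r_k)/(5r_k)$. Thus
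\[
\sum_{k < K} \frac{\varphi(r_k)}{r_k} \leq 5I, \qquad \text{where } I := \int_\lambda^{2L} \frac{\varphi(r)}{r^2}\,dr.
\]
It follows that
\[
\frac{\lambda}{2} \leq r_K = 2^{-K} L \prod_{k<K} \Big(1 + \frac{12\varphi(r_k)}{r_k}\Big) \leq 2^{-K} L e^{60 I}.
\]
Hence $2^K \leq 2 (L/\lambda) e^{60 I}$, and the claim follows from \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ldelta}]
We may assume that $\delta > 0$. By Lemma~\ref{lem:Ldelta}, Theorem~\ref{thm:dini} applies with $\varphi = \delta$ and $\lambda = 20\delta$. The integral is then at most $\frac{1}{20}$, so
\[
\Area_\lambda(c) \leq 72 e^6 (L/\lambda)^2
\]
for all closed curves of length $L \geq \lambda$. A shorter curve is filled by a single triangle. A group acting properly and cocompactly on $X$ is finitely generated and quasi-isometric to $X$ by the \v{S}varc--Milnor Lemma, so the second statement follows from the first.
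\end{proof}

\begin{Cor}\label{cor:cones}
Let $X$ be a geodesic metric space each of whose asymptotic cones is median or injective. For every $\epsilon > 0$ there are $\lambda$ and $C$ such that $\Area_\lambda(c) \leq C L^{2+\epsilon}$ for all closed curves $c$ of length $L \geq \lambda$.
\end{Cor}

\begin{proof}
The cones are geodesic, and hence $0$-modular by Lemma~\ref{lem:Ldelta} or by injectivity. Take $\varphi$ from Lemma~\ref{lem:cones}. Choose $\lambda$ such that $\varphi(r)/r \leq \min\{\frac{1}{20}, \frac{\epsilon}{120}\}$ for $r \geq \lambda$, and apply Theorem~\ref{thm:dini}.
\end{proof}

Theorem~\ref{thm:example} shows that the $\epsilon$ cannot be removed from this corollary.

\section{An Asymptotically Median Plane}\label{sec:plane}

We multiply the norm of $\ell_1^2$ by a weight which is slightly smaller along a grid of lines than inside the cells of the grid. Long curves can follow the lines, whereas a filling has to cover the cells. This is repeated at infinitely many scales, with amplitudes that tend to zero but are not summable.

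Networks of cheap lines go back to G. Hedlund \cite{Hed}. The accumulation of small defects over many scales is familiar from Reifenberg flat spaces; see G. David and T. Toro \cite{DT}. Slightly superquadratic Dehn functions also occur for the nilpotent groups of S. Wenger \cite{Wen}, whose asymptotic cones are not median.

In this section, $C$ denotes an absolute constant which may change from line to line. For $k \geq 2$ put
\[
T_k := (k!)^3, \qquad \epsilon_k := \frac{1}{k \log k}, \qquad Q_k := [0, T_{2^k}]^2.
\]
Let $\psi(x,y) := 2 \min\{\dist(x,\Z), \dist(y,\Z)\}$. This function takes values in $[0,1]$, is $2$-Lipschitz for $\|\cdot\|$, and has mean $\frac13$ on the unit square. Define $\psi_k(p) := \psi(p/T_k)$ for $p \in Q_k$ and $\psi_k(p) := 0$ otherwise. Then $\psi_k$ is $\frac{2}{T_k}$-Lipschitz. It vanishes on the horizontal and vertical lines through the points of $T_l \Z^2$ for every $l \geq k$. In particular, $\psi_k(p) \leq 2\|p\|/T_k$, so the products
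\[
w_k := \prod_{j \geq k} (1 + \epsilon_j \psi_j), \qquad w := w_3
\]
converge locally uniformly. We have $w \geq w_k \geq 1$ for $k \geq 3$, and $\log w$ is $1$-Lipschitz for $\|\cdot\|$.

Let $X$ be $\R^2$ with the length metric $d$ in which a Lipschitz curve $\gamma$ has length $\int w(\gamma) \|\gamma'\|$. Since $w$ is continuous and $w \geq 1$, the space $X$ is proper, geodesic and homeomorphic to $\R^2$.

\begin{Lem}\label{lem:weight}
We have $w \leq Ck$ on $Q_k$.
\end{Lem}

\begin{proof}
The factors with $j \leq 2^k$ contribute at most $\exp\big(\sum_{j=3}^{2^k} \epsilon_j\big) \leq Ck$. For $j > 2^k$ we have $\psi_j \leq 4 T_{2^k}/T_j$ on $Q_k$, and the sum of these bounds is at most $C$.
\end{proof}

\begin{Lem}\label{lem:flat}
For all $p \in X$ and all $r \geq C$ there is $u \geq 1$ such that the set $D := \{ q : \|q - p\| \leq 2r/u \}$ contains the $d$-ball $B(p,r)$, and
\[
\big| d(a,b) - u\|a - b\| \big| \leq \frac{Cr}{\log r} \quad \text{for all } a,b \in D.
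\]
\end{Lem}

\begin{proof}
Choose $k$ with $T_k \leq r < T_{k+1}$. Then $\epsilon_k \leq C/\log r$. Put $u := w_k(p)$ and $N := \{ q : \|q - p\| \leq 10 T_{k+1} \}$. On $N$ we have
\begin{equation}\label{eq:osc}
|\log w_k - \log u| \leq \epsilon_k + \sum_{j > k} \frac{20 \epsilon_j T_{k+1}}{T_j} \leq 41 \epsilon_k =: \eta.
\end{equation}
For large $r$ we may assume that $e^\eta \leq 2$.

Let $a,b \in D$. Both points are within norm distance $2T_{k+1}$ of $p$. A curve from $a$ to $b$ either stays in $N$, or has an initial part in $N$ of norm length at least $8T_{k+1} \geq \|a-b\|$. As $w \geq e^{-\eta}u$ on $N$, we get
\begin{equation}\label{eq:lower}
d(a,b) \geq e^{-\eta} u \|a-b\|.
\end{equation}
In the same way, every point $q \notin D$ satisfies $d(p,q) > e^{-\eta} \cdot 2r \geq r$. Hence $B(p,r) \subset D$.

For the upper bound, note that $w = w_k$ outside $Q_{k-1}$, and also on the horizontal and vertical lines through $T_{k-1}\Z^2$. If $N$ does not meet $Q_{k-1}$, the straight segment gives $d(a,b) \leq e^\eta u \|a-b\|$.

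Suppose that $N$ meets $Q_{k-1}$. By Lemma~\ref{lem:weight} and \eqref{eq:osc}, we then have $w \leq Ck$ on all of $N$, and in particular $u \leq Ck$. Choose $a', b' \in T_{k-1}\Z^2$ within norm distance $T_{k-1}$ of $a$ and $b$, respectively. Join $a$ to $a'$ and $b'$ to $b$ by straight segments, and join $a'$ to $b'$ by a horizontal segment followed by a vertical one. This path stays in $N$, and $w = w_k$ on its part from $a'$ to $b'$. Therefore,
\begin{equation}\label{eq:upper}
d(a,b) \leq e^\eta u \|a - b\| + Ck T_{k-1}.
\end{equation}

So \eqref{eq:upper} holds in both cases. Since $kT_{k-1} = T_k/k^2 \leq \epsilon_k r$ and $u\|a-b\| \leq 4r$, the claim follows from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

Next, we estimate areas. Let $c_n$ be the boundary curve of the square $[0,T_n]^2$, and let $L_n$ be its length in $X$. On $c_n$ we have $\psi_j = 0$ for $j \leq n$ and $\psi_j \leq 4T_n/T_j$ for $j > n$. Hence, for large $n$, we have $w \leq 2$ on $c_n$ and
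\begin{equation}\label{eq:length}
4T_n \leq L_n \leq 8T_n.
\end{equation}

\begin{Lem}\label{lem:area}
For every $\lambda > 0$ and all sufficiently large $n$,
\[
\Area_\lambda(c_n) \geq \frac{T_n^2 (\log n)^{1/4}}{2\lambda^2 e^{4\lambda}}.
\]
\end{Lem}

\begin{proof}
Put $j_0 := \lceil \log_2 n \rceil$. For $j_0 \leq j \leq n$, the square $[0,T_n]^2$ is contained in $Q_j$, and $\psi_j$ has mean $\frac13$ on it. Since $\log(1+x) \geq \frac{x}{2}$ on $[0,1]$, the mean of $\log w^2$ on the square is at least
\[
\frac13 \sum_{j = j_0}^n \epsilon_j \geq \frac13 (\log\log n - \log\log j_0).
\]
By Jensen's inequality, the integral of $w^2$ over the square is at least $T_n^2 (\log n)^{1/4}$ for large $n$.

Let $\Omega$ be the open square $(\lambda, T_n - \lambda)^2$. The rest of $[0,T_n]^2$ has Lebesgue measure at most $4\lambda T_n$, and $w \leq 2e^\lambda$ there. Thus, for large $n$,
\begin{equation}\label{eq:mass}
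\int_\Omega w^2 \geq \tfrac12 T_n^2 (\log n)^{1/4}.
\end{equation}

Now take any $\lambda$-filling of $c_n$, and extend its vertex map affinely over the triangles to a map from the disc to $\R^2$. As $d$ dominates the norm distance, the boundary polygon is homotopic to $c_n$ in $\R^2 \setminus \Omega$. It therefore winds once around every point of $\Omega$, and the affine triangles cover $\Omega$.

Let $\Delta$ be one of these triangles, and let $p$ be a vertex of $\Delta$. On the norm ball of radius $\lambda$ around $p$ we have $e^{-\lambda} w(p) \leq w \leq e^\lambda w(p)$. This ball contains $\Delta$, as well as the $d$-geodesics from $p$ to the other two vertices. Hence these vertices lie within norm distance $\lambda e^\lambda / w(p)$ of $p$, and
\[
\int_\Delta w^2 \leq e^{2\lambda} w(p)^2 \Big(\frac{\lambda e^\lambda}{w(p)}\Big)^2 = \lambda^2 e^{4\lambda}.
\]
Comparing this with \eqref{eq:mass} gives the lemma.
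\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
(i) Let $p_n \in X$ and $\rho_n \to \infty$. Apply Lemma~\ref{lem:flat} at $p_n$ with $r = \rho_n \sqrt{\log \rho_n}$, and consider the map $a \mapsto u(a - p_n)/\rho_n$ on $D$. For the metric $d/\rho_n$, its domain contains the ball of radius $\sqrt{\log \rho_n}$ around $p_n$. Its image is the ball of radius $2\sqrt{\log\rho_n}$ around the origin of $\ell_1^2$, and it changes distances by at most $C/\sqrt{\log \rho_n}$. So $(X, d/\rho_n, p_n)$ converges to $\ell_1^2$ in the pointed Gromov--Hausdorff sense.

(ii) For bounded $r$ we can use the trivial enlargement by $r$, so let $r$ be large. Consider balls $B(x_i,r_i)$ with $r_i \leq r$ and $d(x_i,x_j) \leq r_i + r_j$, and fix one of them, $B(x_1,r_1)$. All centers lie in $B(x_1,2r)$. Apply Lemma~\ref{lem:flat} at $x_1$ with radius $2r$, and let $E = O(r/\log r)$ be the resulting error bound. Then $u\|x_i - x_j\| \leq r_i + r_j + E$.

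The plane $\ell_1^2$ is isometric to $\ell_\infty^2$ and hence hyperconvex. So there is a point $z$ with $u\|z - x_i\| \leq r_i + \frac{E}{2}$ for all $i$. Taking $i = 1$ shows that $z \in D$. Consequently, $d(z,x_i) \leq r_i + \frac{3E}{2}$ for all $i$. Thus $X$ is $\varphi$-hyperconvex with $\varphi(r) = Cr/\log(e + r)$.

(iii) This follows from \eqref{eq:length} and Lemma~\ref{lem:area}, because $\log\log L_n / \log n \to 1$.

By (iii), no geodesic space quasi-isometric to $X$ satisfies a quadratic isoperimetric inequality. Geodesic spaces with property $L_\delta$ satisfy one by Theorem~\ref{thm:Ldelta}, coarsely injective spaces by Theorem~\ref{thm:dini}, and geodesic coarse median spaces by \cite[Section 8]{Bow}. This proves the last statement.
\end{proof}

\begin{Rem}
For this plane, Theorem~\ref{thm:dini} bounds the area of a curve of length $L$ by $L^2$ times a power of $\log L$, while our lower bound has only a power of $\log\log L$. We do not know which order of growth is extremal among $\varphi$-modular spaces with $\varphi(r) = O(r/\log r)$.
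\end{Rem}

\begin{thebibliography}{99}

\bibitem{AP} N. Aronszajn and P. Panitchpakdi, \emph{Extension of uniformly continuous transformations and hyperconvex metric spaces}, Pacific J. Math. \textbf{6} (1956), 405--439.

\bibitem{Bow} B. H. Bowditch, \emph{Coarse median spaces and groups}, Pacific J. Math. \textbf{261} (2013), 53--93.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem{CCHO} J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. \textbf{268} (2020), no. 1309.

\bibitem{CR} I. Chatterji and K. Ruane, \emph{Some geometric groups with rapid decay}, Geom. Funct. Anal. \textbf{15} (2005), 311--339.

\bibitem{DT} G. David and T. Toro, \emph{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. \textbf{315} (1999), 641--710.

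\bibitem{Eld} M. Elder, \emph{$L_\delta$ groups are almost convex and have a sub-cubic Dehn function}, Algebr. Geom. Topol. \textbf{4} (2004), 23--29.

\bibitem{HHP} T. Haettel, N. Hoda and H. Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity}, Geom. Topol. \textbf{27} (2023), 1587--1633.

\bibitem{Hed} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. (2) \textbf{33} (1932), 719--739.

\bibitem{Lan} U. Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. \textbf{5} (2013), 297--331.

\bibitem{Wen} S. Wenger, \emph{Nilpotent groups without exactly polynomial Dehn function}, J. Topol. \textbf{4} (2011), 141--160.

\bibitem{Zei} R. Zeidler, \emph{Coarse median structures and homomorphisms from Kazhdan groups}, Geom. Dedicata \textbf{180} (2016), 49--68.

\end{thebibliography}

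\end{document}
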